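\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\bm{\mathcal{C}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Minimum Storage Regenerating Convertible Codes: Lower Bounds and Constructions Beyond Merging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies code conversion when the initial and final codes must both be minimum storage regenerating (MSR) codes. Previous constructions treat only the merging of codewords. We give explicit MSR convertible codes with optimal access cost for all redundancies and all pairs of distinct dimensions. We also give a general transformation that makes a linear MDS convertible code MSR without changing its conversion bandwidth. Together, these results show that optimal repair costs no bandwidth in any merge, or in any split whose initial redundancy is at most the final dimension. Our codes can be repaired optimally at every repair degree, and helper nodes send stored symbols without computation. The condition on splits cannot be dropped: for infinitely many other parameters, optimal repair strictly increases the conversion bandwidth when repair and conversion both transfer uncoded symbols.
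\end{abstract}

\section{Introduction}

Large storage systems protect their data by erasure codes, and maximum distance separable (MDS) codes tolerate the most failures for a given redundancy. Two maintenance tasks move large amounts of data in such a system: rebuilding failed nodes, and changing the code when reliability requirements change.

The first task is the subject of regenerating codes \cite{dimakis}. An MDS code that rebuilds a node with the least possible download is a \textit{minimum storage regenerating} (MSR) code. It has \textit{optimal access} if the helper nodes read only the symbols that they send. For constructions, see \cite{zigzag,yebarg,ltt,clay,chenbarg,llt}. Lower bounds on the node size can be found in \cite{twb,balaji,ag}.

The second task arises because disk failure rates vary over time \cite{heart}. Maturana and Rashmi \cite{mr} introduced \textit{convertible codes}, in which codewords of dimension $k_I$ and redundancy $r_I$ are turned into codewords of dimension $k_F$ and redundancy $r_F$ without reading all the data. Three regimes are distinguished:
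\begin{enumerate}
\item \textit{Merge regime}: $k_F$ is a multiple of $k_I$.
\item \textit{Split regime}: $k_I$ is a multiple of $k_F$.
\item \textit{General regime}: $k_I$ and $k_F$ are arbitrary.
\end{enumerate}
The \textit{access cost} counts the nodes involved in a conversion, and the \textit{conversion bandwidth} measures the data moved. For linear MDS codes, the optimal access cost is known in all regimes \cite{mr,mmr}, and constructions over small fields appear in \cite{kong,gct24}. The optimal bandwidth for merging was found in \cite{mrbw}. The split regime was studied in \cite{mrsplit,scr,wh25}, and the remaining range $r_F<k_F<r_I$ was recently treated in \cite{wh26}. Conversion has also been combined with locality \cite{kong,gct25}.

Yang, Cai, Lei and Tang \cite{yang} combined the two tasks. They built access-optimal and bandwidth-optimal MSR convertible codes in the merge regime from the diagonal codes of \cite{yebarg}, in which a helper reads its whole content and sends sums of symbols. To our knowledge, no optimal MSR convertible codes were known for nontrivial parameters in the other two regimes.

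\textbf{Question 1: Can MSR codes be converted with the optimal access cost of MDS codes for all parameters?}

Bandwidth poses a further difficulty. Optimal repair spreads the symbols of a node over many parity checks. An efficient split needs parity checks that avoid the unread data of all but one final codeword.

\textbf{Question 2: Does optimal repair ever increase the conversion bandwidth?}

We answer Question 1 affirmatively, using one initial code and one final code. For Question 2, we give a transformation that applies to any linear MDS convertible code whose partially read data nodes move in groups of size at least $\max\{r_I,r_F\}$. It makes all the codes MSR and leaves the bandwidth unchanged. Some such hypothesis is necessary: we exhibit splits for which optimal-access repair forces strictly more symbols to be read. Table \ref{tab} lists the results. We do not determine the optimal bandwidth of MSR codes for splits with $r_F<k_F<r_I$, or for the general regime without the group-size condition.

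Section \ref{sec pre} gives definitions and two elementary lemmas. Section \ref{sec bound} proves the lower bounds. The transformation is presented in Section \ref{sec gen} and the explicit codes in Section \ref{sec exp}. Section \ref{sec con} concludes.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{Conversion Costs of MSR Convertible Codes}
\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Parameters} & \textbf{Cost} & \textbf{Repair} & \textbf{Reference}\\
\hline\hline
Merge & Optimal access cost or bandwidth & Coded helpers & \cite{yang}\\
\hline
All $k_I\ne k_F$, $r_I$, $r_F$ & Optimal access cost & Optimal access & Theorem \ref{thm exp}\\
\hline
All merges; splits with $r_I\le k_F$ or $r_F\ge k_F$ & Optimal bandwidth & Optimal access & Corollary \ref{cor all}\\
\hline
General regime, layouts with large cells & Optimal bandwidth for the layout & Optimal access & Corollary \ref{cor layout}\\
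\hline
Splits with $r_F<k_F<r_I$ & Bandwidth of \cite{mrsplit} & Optimal access & Corollary \ref{cor mr}\\
\hline
Infinitely many splits with $r_I\ge 2k_F$ & Uncoded reads exceed the MDS optimum & Optimal access & Theorem \ref{thm gap}\\
\hline
\end{tabular}
\end{table}

\section{Preliminary}\label{sec pre}
We use the following notation.
\begin{itemize}
\item For integers $a,b$, let $[a]=\{1,\dots,a\}$, $[a,b)=\{a,\dots,b-1\}$ and $a^+=\max\{a,0\}$;
\item $\F_q$ is the field with $q$ elements, and $\Z_\sigma$ is the group of integers modulo $\sigma$;
\item $c|_S$ is the restriction of a vector $c$ to the coordinate set $S$.
\end{itemize}

\subsection{MSR Codes}

An $(n,k,\ell)_q$ array code is a $k\ell$-dimensional subspace of $(\F_q^\ell)^n$. Node $v$ stores $c_v\in\F_q^\ell$, the integer $\ell$ is the \textit{sub-packetization}, and $r=n-k\ge1$ is the redundancy. The code is MDS if any $k$ nodes determine the codeword. In that case any $k$ nodes take arbitrary values, and the code is defined by $\sum_vH_vc_v=0$, where any $r$ of the $r\ell\times\ell$ blocks $H_v$ form an invertible matrix.

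When a node of an MDS code is rebuilt from $d=k+s-1$ helpers, they must send on average at least $\ell/s$ symbols each \cite{dimakis}.

\begin{definition}
Let $s\in[r]$. An $(n,k,\ell)_q$ MDS code has \textit{$s$-optimal access} if there are sets $S_{u,v}\subseteq[\ell]$ of size $\ell/s$, for $u\ne v$, such that every $c_u$ is determined by the vectors $c_v|_{S_{u,v}}$ of any $k+s-1$ other nodes $v$. It is a \textit{universal MSR code} if this holds for all $s\in[r]$.
\end{definition}

Direct sums of codes on the same nodes preserve $s$-optimal access. So does shortening, since a node fixed to zero is a helper whose content is known.

\subsection{Convertible Codes}

We use the stable model \cite{mr,mmr}, in which data nodes stay unchanged and parity nodes are replaced. Fix positive integers $k_I\ne k_F$, $r_I$, $r_F$. Put $M=\lcm(k_I,k_F)$, $\lambda_I=M/k_I$ and $\lambda_F=M/k_F$.

A \textit{layout} consists of $M$ data nodes, a partition of them into $\lambda_I$ sets of size $k_I$, and a partition into $\lambda_F$ sets of size $k_F$. Each set of the first partition, with $r_I$ parity nodes of its own, is an \textit{initial stripe}. Each set of the second, with $r_F$ parity nodes of its own, is a \textit{final stripe}. A \textit{cell} is a nonempty intersection of an initial and a final stripe. A \textit{class} is a cell or the set of parity nodes of a stripe, so the classes partition the nodes.

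\begin{definition}
A \textit{convertible code} $\CC$ consists of a layout, an MDS array code over $\F_q$ of sub-packetization $\ell$ on each stripe, and a linear map $D_v$ on $\F_q^\ell$ for each node $v$ of an initial stripe. The contents of the data nodes determine those of all nodes. We require that the \textit{downloads} $D_vc_v$ determine the final parity nodes. The \textit{access cost} and the \textit{bandwidth} of $\CC$ are
\[
\rho=|\{v:D_v\ne0\}|,\qquad \gamma=\frac1\ell\sum_v\rank D_v .
\]
We call $\CC$ \textit{uncoded} if every $D_v$ is a restriction to a set of coordinates. It is \textit{universal MSR} if all its codes are. It is \textit{regular} if, for a suitable order of the nodes in each stripe, all initial codes are equal and all final codes are equal.
\end{definition}

Exactly $\lambda_Fr_F$ nodes are written, so we count only reads. Codes that vary with the stripe are allowed as in \cite{gct24}. By linearity, the requirement on the downloads says that the final parity nodes vanish whenever all downloads vanish.

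\begin{lemma}\label{lem zero}
If all downloads vanish, then the number of nonzero data nodes in each final stripe is either zero or greater than $r_F$.
\end{lemma}
\begin{IEEEproof}
The final parity nodes vanish, and a nonzero final codeword has more than $r_F$ nonzero nodes.
\end{IEEEproof}

The next lemma is a standard space-sharing argument.

\begin{lemma}\label{lem share}
Let $\CC$ be a convertible code.
\begin{enumerate}
\item There is an uncoded convertible code with the same layout in which all nodes of a class have the same download map. The fraction downloaded from each of them is the average fraction for that class in $\CC$.
\item If $\lambda_I=1$ or $\lambda_F=1$, and $\CC$ is uncoded and universal MSR, then there is a regular convertible code with these two properties and the same bandwidth.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For 1), relabel $\CC$ by each permutation of the nodes that preserves every class, and take the direct sum of these copies. The download ranks are then constant on each class. Change the basis at each node so that its download consists of its first coordinates.

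For 2), let $\lambda_I=1$; the other case is symmetric. Order the nodes of each final stripe, data nodes first. Take the direct sum of the $\lambda_F$ copies of $\CC$ obtained by shifting the final stripes cyclically. Every final stripe now carries the direct sum of the same $\lambda_F$ codes, in some order. The final stripes are disjoint, so reordering the coordinates within their nodes makes these sums equal.
\end{IEEEproof}

\section{Lower Bounds on Conversion Cost}\label{sec bound}

\subsection{Access cost}

Write $k_F=ak_I+b$ with $0\le b<k_I$, and let $\nu=\lambda_I-a\lambda_F$. Then $\nu k_I=\lambda_Fb$, so $0\le\nu<\lambda_F$. Define
\begin{equation}\label{eq rho}
\rho^*=\begin{cases}
M-a\lambda_F(k_I-r_F)^+-\nu(b-r_F)^+,& r_F\le r_I,\\
M,& r_F>r_I.
\end{cases}
\end{equation}
This is the optimal read access cost of scalar linear MDS codes found by Maturana, Mukka and Rashmi \cite{mmr}. MSR codes are array codes, so we check that their bound still applies.

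\begin{lemma}\label{lem access}
Every convertible code has $\rho\ge\rho^*$.
\end{lemma}
\begin{IEEEproof}
Consider an initial stripe in which $k_I-e$ nodes are read, with $e\ge1$. One of its cells has $m\ge1$ unread nodes. We claim that $m\ge e+r_F$.

Select $\min\{e,m\}$ of these nodes. The selected and read nodes number at most $k_I$. Hence some codeword is nonzero on exactly one selected node and vanishes on the read nodes. Set all other initial stripes to zero. All downloads vanish, and the final stripe containing the cell has between $1$ and $m-\min\{e,m\}+1$ nonzero data nodes. Lemma \ref{lem zero} proves the claim. The initial stripe has $e+r_I$ unread nodes, so also $r_F\le r_I$. This settles the case $r_F>r_I$.

Charge the saving $e$ to the final stripe containing the cell. A final stripe charged by $t$ initial stripes receives at most $\min\{tk_I,k_F\}-tr_F$ in total. This is at most the sum of the first $t$ terms of
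\[
\underbrace{(k_I-r_F)^+,\dots,(k_I-r_F)^+}_{a},\ (b-r_F)^+,\ 0,\ 0,\dots
\]
There are at most $\lambda_I=a\lambda_F+\nu$ charges. Thus $M-\rho$ is at most the sum of the $\lambda_I$ largest terms in $\lambda_F$ copies of this sequence, which gives \eqref{eq rho}.
\end{IEEEproof}

\subsection{Bandwidth in the split regime}

In this subsection we write
\begin{equation}\label{eq par}
k_F=\kappa,\quad k_I=\lambda\kappa,\quad r_F=w<\kappa,\quad r_I=r=\mu\kappa,
\end{equation}
where $\mu\ge1$ and $\lambda>\mu$ are integers. The cells are the data sets of the $\lambda$ final stripes. Let $P$ be the set of initial parity nodes, and put
\[
\ell_0=(\lambda-\mu)w+r,\qquad \xi_0=\frac r{\ell_0},\qquad \eta_0=\frac{r-\mu w}{\ell_0},\qquad
\gamma_0=\lambda\kappa(1-\xi_0)+r(1-\eta_0)=\frac{\lambda^2\kappa w}{\ell_0}.
\]
The next two lemmas show that $\gamma_0$ is the optimal bandwidth without a repair requirement. That optimum is the subject of \cite{mrsplit,scr,wh25,wh26}, and we claim no novelty for its value. We include proofs because we need the individual downloads and the case of equality.

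\begin{lemma}\label{lem mds}
Over a sufficiently large field, there is an uncoded convertible code with parameters \eqref{eq par} that leaves a fraction $\xi_0$ of each data node and a fraction $\eta_0$ of each initial parity node unread.
\end{lemma}
\begin{IEEEproof}
Take $\ell=\ell_0$. Leave $r$ coordinates of each data node and $r-\mu w$ coordinates of each node of $P$ unread. Divide the $r\ell$ rows of the initial parity-check matrix into a set $\Sigma_0$ of size $r(r-\mu w)$ and sets $\Sigma_1,\dots,\Sigma_\lambda$ of size $wr$. Let the unread columns of $P$ be supported on $\Sigma_0$, and those of the $j$th cell on $\Sigma_0\cup\Sigma_j$. All entries not forced to vanish are distinct indeterminates.

In the parity-check matrix of the $j$th final code, an unread data column consists of its entries in $\Sigma_j$ above, followed by zeros. All other columns consist of new indeterminates. The checks in $\Sigma_j$ express the contribution of the unread coordinates to the final checks in terms of downloaded symbols. Hence the conversion is valid once the codes are MDS.

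Each determinant that must be nonzero has only zeros and distinct indeterminates as entries. It is therefore enough to match its columns to rows through nonzero entries. Given $r$ initial nodes, match $r-\mu w$ unread columns of each to $\Sigma_0$. At most $\kappa\mu w=wr$ unread columns of the $j$th cell remain, and we match them to $\Sigma_j$. Given $w$ nodes of a final stripe, match their at most $wr$ unread columns to the first $wr$ rows. In both cases the other columns have no zero entries, so the matching can be completed. All these determinants are nonzero polynomials, and a large field contains a point at which none vanishes.
\end{IEEEproof}

For any convertible code with parameters \eqref{eq par}, let $H_v$ be the initial parity-check blocks and put $U_v=H_v(\ker D_v)$. Let $\xi$ and $\eta$ be the averages of $(\dim U_v)/\ell$ over the data nodes and over $P$, respectively. Thus $\gamma=\lambda\kappa(1-\xi)+r(1-\eta)$.

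\begin{lemma}\label{lem tight}
We have $\gamma\ge\gamma_0$. If equality holds, then $\xi=\xi_0$, $\eta=\eta_0$, and
\begin{equation}\label{eq span}
\sum_{v\in P\cup K}U_v=\sum_{v\in P\cup A}U_v
\end{equation}
for every cell $K$ and every $w$-subset $A\subseteq K$.
\end{lemma}
\begin{IEEEproof}
A linear relation among the $U_v$ is an initial codeword with zero downloads. By Lemma \ref{lem zero}, it vanishes on every cell in which it involves at most $w$ nodes. If at most $r$ other nodes are involved, it vanishes entirely. The sum of the $U_v$ is therefore direct over sets of the following two types:
\begin{itemize}
\item[(i)] $P$ together with $w$ nodes of each cell;
\item[(ii)] $\mu$ whole cells together with $w$ nodes of each other cell.
\end{itemize}
Averaging dimensions over all sets of each type gives $\lambda w\xi+r\eta\le r$ and $\xi\le\xi_0$. Since $\lambda w\xi_0+r\eta_0=r$,
\[
\gamma-\gamma_0=\lambda(\kappa-w)(\xi_0-\xi)+(r-\lambda w\xi-r\eta)\ge0 .
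\]
Equality forces $\xi=\xi_0$ and $\eta=\eta_0$, and forces every sum of type (i) to equal $\F_q^{r\ell}$. Expand a vector of $U_v$, $v\in K$, in a sum of type (i) that meets $K$ in $A$. Its components in the other cells vanish by Lemma \ref{lem zero}, which proves \eqref{eq span}.
\end{IEEEproof}

We next record two properties of optimal-access repair. The second is a form of the intersection bound of \cite{twb,balaji}.

\begin{lemma}\label{lem rep}
Suppose the initial code has $r$-optimal access, with sets $S_{u,v}$.
\begin{enumerate}
\item For each node $u$ there is an $\ell\times r\ell$ matrix $R_u$ with $R_uH_u=I$ such that, for $v\ne u$, the columns of $R_uH_v$ outside $S_{u,v}$ vanish. As $v$ runs over any $r$ nodes other than $u$, the remaining columns form a basis of $\F_q^\ell$.
\item For a set $T$ of data nodes and $v\notin T$, let $S_{T,v}=\bigcap_{u\in T}S_{u,v}$, with $S_{\emptyset,v}=[\ell]$. Then $\sum_{p\in P}|S_{T,p}|\le r\ell\cdot r^{-|T|}$.
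\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The node $c_u$ is a linear function of the vectors $c_v|_{S_{u,v}}$. The resulting $\ell$ equations are combinations of parity checks, which gives $R_u$. For an $r$-set $B\not\ni u$, the matrix $R_u(H_v)_{v\in B}$ has rank $\ell$ and at most $\ell$ nonzero columns. This proves 1).

Let $\cR_u$ be the row space of $R_u(H_v)_v$. Restriction to $B$ is bijective on the dual code. By 1), a dual codeword lies in $\cR_u$ exactly when its block at each $v\in B$ is supported on $S_{u,v}$. Put $\cR_T=\bigcap_{u\in T}\cR_u$, with $\cR_\emptyset$ the dual code. Then
\[
\dim\cR_T=\sum_{v\in B}|S_{T,v}|
\]
for every $r$-set $B$ disjoint from $T$. Let $u\notin T$ be a data node. Applying this equation to all $r$-subsets of $P\cup\{u\}$ gives $|S_{T,u}|=(\dim\cR_T)/r$. Restriction to node $u$ is injective on $\cR_u$ and maps $\cR_T$ to vectors supported on $S_{T,u}$. Hence $\dim\cR_{T\cup\{u\}}\le(\dim\cR_T)/r$, and 2) follows by induction.
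\end{IEEEproof}

These lemmas yield a separation between MDS and optimal-access MSR codes. The proof shows that in an optimal split the unread parity symbols would have to take part in too many repairs.

\begin{theorem}\label{thm gap}
Fix $\mu\ge2$ and $1\le w\le\kappa-2$, and let $\lambda$ be sufficiently large. Over any field and for any sub-packetization, an uncoded convertible code with parameters \eqref{eq par} whose initial code has $r$-optimal access satisfies $\gamma>\gamma_0$.
\end{theorem}
\begin{IEEEproof}
Suppose not, so that equality holds in Lemma \ref{lem tight}. Let $J_v$ be the set of unread coordinates of node $v$. Fix a data node $u$ in a cell $K$, and put
\[
m=\dim R_u\Big(\sum_{v\in P\cup K}U_v\Big),\qquad
t_u=\sum_{p\in P}|S_{u,p}\cap J_p|,\qquad
y=\sum_{v\in K\setminus\{u\}}|S_{u,v}\cap J_v| .
\]
By Lemma \ref{lem rep}, $\dim R_uU_v=|S_{u,v}\cap J_v|$ for $v\ne u$, and any $r$ of these spaces are independent. We obtain
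\[
m\ge|J_u|,\qquad m\le t_u+\frac{w}{\kappa-1}\,y,\qquad m\ge y+\frac{r-\kappa+1}{r}\,t_u .
\]
The first inequality holds because $R_uH_u=I$. The second follows from \eqref{eq span}, averaged over $A\subseteq K\setminus\{u\}$. For the third, use $K\setminus\{u\}$ and $r-\kappa+1$ nodes of $P$, and average over the latter. Eliminating $y$ gives
\[
|J_u|\le m\le(1+\theta)t_u,\qquad \theta=\frac{w(\kappa-1)}{r(\kappa-1-w)} .
\]
Since $r\ge2\kappa$ and $2(\kappa-1-w)\ge\kappa-w$, we have $1+\theta<\kappa/(\kappa-w)=\xi_0/\eta_0$. Define $\delta>0$ by $(1+\delta)(1+\theta)=\kappa/(\kappa-w)$; it does not depend on $\lambda$. The average of $t_u$ over the data nodes is then at least $(1+\delta)\eta_0\ell$.

Choose $(p,i)\in P\times[\ell]$ uniformly, and let $X$ be the number of data nodes $u$ with $i\in S_{u,p}$. The event $i\in J_p$ has probability $\eta_0$. Conditioned on it, the mean of $X$ is
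\[
\frac{\sum_ut_u}{r\eta_0\ell}\ge(1+\delta)\frac{k_I}{r}=(1+\delta)\frac\lambda\mu .
\]
Jensen's inequality and part 2) of Lemma \ref{lem rep} now give
\[
\eta_0(1+\delta)^{(1+\delta)\lambda/\mu}\le\mathbb E\big[(1+\delta)^X\big]
=\sum_T\delta^{|T|}\Pr[i\in S_{T,p}]\le\Big(1+\frac\delta r\Big)^{k_I}\le e^{\delta\lambda/\mu},
\]
where $T$ runs over all sets of data nodes. As $(1+\delta)\ln(1+\delta)>\delta$, this makes $\eta_0$ exponentially small in $\lambda$. But $\eta_0=(r-\mu w)/((\lambda-\mu)w+r)$ has order $1/\lambda$, a contradiction.
\end{IEEEproof}

\section{A General Construction of MSR Convertible Codes}\label{sec gen}

We now add optimal repair to a given convertible code. We take many copies of it and mix their symbols with scalar coefficients, almost entirely within classes. Such mixing commutes with the downloads, so the conversion procedure survives. Adding symbols of one copy to another goes back to piggybacking \cite{piggy}. Generic transformations of a single MDS code appear in \cite{ltt,llt}, and our triangular decoding resembles that of \cite{clay,chenbarg}. What is needed here is one mixing that serves both codes containing a node and leaves every download unchanged.

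Let $r=\max\{r_I,r_F\}$. A cell is \textit{large} if it has at least $r$ nodes, and \textit{small} otherwise.

\begin{construction}\label{con gen}
Let $\CC$ have the form given by part 1) of Lemma \ref{lem share}, and suppose that the nodes of small cells are downloaded in full. Extend its scalars to a finite field $\F\supseteq\F_q$.

If $v$ is a parity node or lies in a large cell, let $G(v)$ be its class. If $v$ lies in a small cell, let $G(v)$ consist of the parity nodes of its two stripes. Two properties follow:
\begin{itemize}
\item[(a)] if $u\in G(v)$, then every stripe containing $u$ contains $v$;
\item[(b)] if $v$ lies in a stripe $X$ of redundancy $r_X$, then $|G(v)\cap X|\ge r_X$.
\end{itemize}
Let $\cZ$ be the set of tuples $z=(z_{v,s})$, indexed by all nodes $v$ and all $2\le s\le r$, with $z_{v,s}\in[0,s)$. Write $z[v,s,j]$ for $z$ with the entry $z_{v,s}$ replaced by $j$. Node $u$ stores vectors $c_{u,z}\in\F^\ell$ for $z\in\cZ$. Given scalars $g_{u,v,s,j}\in\F$, define
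\begin{equation}\label{eq mix}
\hat c_{u,z}=c_{u,z}+\sum_{v:\,u\in G(v)}\ \sum_{s:\,z_{v,s}=0}\ \sum_{j=1}^{s-1}g_{u,v,s,j}\,c_{v,z[v,s,j]} .
\end{equation}
The new code on a stripe $X$ consists of all $c$ such that, for every $z$, the word $(\hat c_{u,z})_{u\in X}$ lies in the old code on $X$. By (a), this condition involves only nodes of $X$.
\end{construction}

\begin{lemma}\label{lem coef}
If $\F$ is large enough, the scalars can be chosen with the following property. Let $X$ be any stripe, with old parity-check blocks $H_u$. Let $v\in X$, $s\in[r_X]$, and $E\subseteq X\setminus\{v\}$ with $|E|=r_X-s$. Then the $r_X$ blocks
\begin{equation}\label{eq blocks}
H_u\quad(u\in E\cup\{v\}),\qquad \widetilde H_j=\sum_{u\in G(v)\cap X}g_{u,v,s,j}H_u\quad(j\in[s-1])
\end{equation}
form an invertible matrix.
\end{lemma}
\begin{IEEEproof}
By (b), $G(v)\cap X$ contains $s-1$ distinct nodes $u_1,\dots,u_{s-1}$ outside $E\cup\{v\}$. Some choice of scalars gives $\widetilde H_j=H_{u_j}$ for all $j$, and then the matrix is invertible by the MDS property. Each determinant is thus a nonzero polynomial in the scalars. There are finitely many of them, so their product is nonzero at some point over a large field.
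\end{IEEEproof}

\begin{theorem}\label{thm gen}
Let $\CC$ be a convertible code over $\F_q$ in which the nodes of small cells, if any, are downloaded in full. Then there is an uncoded universal MSR convertible code over $\F_q$ with the same layout and the same bandwidth. From each node it downloads the average fraction that $\CC$ downloads from the class of that node. In the merge and split regimes, a regular uncoded universal MSR code with this bandwidth exists as well.
\end{theorem}
\begin{IEEEproof}
Apply part 1) of Lemma \ref{lem share}, and then Construction \ref{con gen} with the scalars of Lemma \ref{lem coef}. Call the number of zero entries of $z$ its \textit{level}. Every index $z[v,s,j]$ in \eqref{eq mix} has lower level than $z$. The map $c\mapsto\hat c$ is therefore triangular with unit diagonal, and each new code has $|\cZ|$ times the dimension of the old one.

\textbf{Repair and the MDS property}: Fix $X,v,s,E$ as in Lemma \ref{lem coef}. Here $v$ is the failed node and $X\setminus(E\cup\{v\})$ is the helper set. Let $\cZ'=\{z:z_{v,s}=0\}$, with $\cZ'=\cZ$ if $s=1$. Each helper $u$ sends $c_{u,z}$ for $z\in\cZ'$, a fraction $1/s$ of its content. By linearity, it suffices to show that $c_v=0$ when all these symbols vanish.

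We prove by induction on the level of $z\in\cZ'$ that
\begin{equation}\label{eq ind}
c_{u,z}=0\quad(u\in X),\qquad c_{v,z[v,s,j]}=0\quad(j\in[s-1]).
\end{equation}
Consider \eqref{eq mix} for $u\in X$. A term belonging to a pair $(v',s')\ne(v,s)$ has $v'\in X$ by (a). Its index lies in $\cZ'$ and has lower level, so the term vanishes by induction. The old parity checks for $\hat c_{\cdot,z}$ thus read
\[
\sum_{u\in E\cup\{v\}}H_uc_{u,z}+\sum_{j=1}^{s-1}\widetilde H_j\,c_{v,z[v,s,j]}=0 .
\]
Lemma \ref{lem coef} gives \eqref{eq ind}. The indices $z$ and $z[v,s,j]$, for $z\in\cZ'$, cover $\cZ$, so $c_v=0$. The case $s=1$ shows that the new code is MDS. The other cases show that it is universal MSR.

\textbf{Conversion}: Download $D_uc_{u,z}$ for all $z$. This is uncoded and takes the stated fraction of each node. Formula \eqref{eq mix} does not depend on the stripe in which a data node is viewed. Hence, for each $z$, the vectors $\hat c_{u,z}$ form a consistent assignment to all nodes of the old convertible code.

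Suppose that all new downloads vanish. Then $c_v=0$ on small cells. Every remaining term of \eqref{eq mix} comes from a node $v$ in the class of $u$. If $u$ is in an initial stripe, then $D_v=D_u$, and therefore $D_u\hat c_{u,z}=0$. The old conversion now gives $\hat c_{p,z}=0$ for every final parity node $p$ and every $z$. Induction on the level in \eqref{eq mix} gives $c_{p,z}=0$, as required.

Finally, expand each symbol of $\F$ in a basis over $\F_q$. This preserves all the stated properties. The last assertion follows from part 2) of Lemma \ref{lem share}.
\end{IEEEproof}

\begin{corollary}\label{cor layout}
Fix a layout in which every cell is large. A bandwidth is achievable by a convertible code with this layout if and only if it is achievable by an uncoded universal MSR one. This covers all merges and splits with $\max\{r_I,r_F\}\le\min\{k_I,k_F\}$. It also covers stripes of consecutive data nodes whenever $\max\{r_I,r_F\}\le\gcd(k_I,k_F)$.
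\end{corollary}
\begin{IEEEproof}
Apply Theorem \ref{thm gen}. The cells of a merge or split have size $\min\{k_I,k_F\}$. For consecutive stripes, their sizes are multiples of $\gcd(k_I,k_F)$.
\end{IEEEproof}

\begin{remark}
By Lemma \ref{lem mds} and Theorem \ref{thm gap}, Theorem \ref{thm gen} is false without its hypothesis on small cells.
\end{remark}

For splits with small cells, MSR codes still attain the bandwidth of the MDS construction in \cite{mrsplit}.

\begin{corollary}\label{cor mr}
Let $k_I=\lambda k_F$ with $\lambda\ge2$, and let $r_F<k_F<r_I$. Over a sufficiently large field, there is a regular uncoded universal MSR convertible code with
\[
\gamma=\lambda r_F\,\frac{(\lambda-1)k_F+r_I}{(\lambda-1)r_F+r_I}.
\]
\end{corollary}
\begin{IEEEproof}
Apply Theorem \ref{thm gen} to the code of Lemma \ref{lem mds} with $\mu=1$, $\kappa=r_I$ and $w=r_F$. The result downloads a fraction $(\lambda-1)r_F/\ell_0$ of each data node and $\lambda r_F/\ell_0$ of each initial parity node, where $\ell_0=(\lambda-1)r_F+r_I$. Shorten it at $r_I-k_F$ nodes of each cell, and apply part 2) of Lemma \ref{lem share}.
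\end{IEEEproof}

\section{Explicit Construction with Optimal Access Cost}\label{sec exp}

Space sharing may increase the number of nodes read, so Question 1 needs a different construction. As in the construction of locally repairable convertible codes in \cite{gct25}, we derive the initial and final codes from one base code by shortening and puncturing, with common parity positions. Our base code is a variant of the cyclic-shift codes of \cite{zigzag,yebarg}. To move data between positions, we combine the geometric progressions of \cite{mr} with a permutation of coordinates, in the spirit of the row matching of \cite{yang}. The layout is that of \cite{mmr}.

Let $K=\max\{k_I,k_F\}$ and $N=K+\max\{r_I,r_F\}$. Fix a positive integer $\sigma$ and an element $g\in\F_q^*$ such that $g^\sigma$ has order at least $N$. A primitive element will do if $q>\sigma N$, or if $q>N$ and $\gcd(\sigma,q-1)=1$.

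\textbf{Base Code}: Let $V$ be the space of functions $c:\Z_\sigma^N\to\F_q$, of dimension $\ell=\sigma^N$. For $u\in[0,N)$, let $e_u$ be the $u$th unit vector and define
\[
(\Pi_uc)(z)=c(z+e_u),\qquad A_u=g^u\Pi_u .
\]
For $X\subseteq[0,N)$ and $1\le m<|X|$, put
\[
\cB(X,m)=\Big\{(c_v)_{v\in X}\in V^X:\ \sum_{v\in X}A_v^tc_v=0\text{ for }0\le t<m\Big\}.
\]
The operators $A_u$ commute. For $u\ne v$, the difference $A_u-A_v$ is invertible because it divides $A_u^\sigma-A_v^\sigma=(g^{\sigma u}-g^{\sigma v})I$. For $E\subseteq X$, put $B_v^E=\prod_{p\in E}(A_v-A_p)$. Expanding this product in powers of $A_v$ shows that every codeword satisfies
\begin{equation}\label{eq punc}
\sum_{v\in X\setminus E}A_v^tB_v^Ec_v=0,\qquad 0\le t<m-|E| .
\end{equation}
The following repair argument is that of \cite{yebarg}.

\begin{lemma}\label{lem base}
The code $\cB(X,m)$ is MDS with redundancy $m$. It has $s$-optimal access for each divisor $s\le m$ of $\sigma$. To repair node $u$, the helpers send their values on $Z_{u,s}=\{z:z_u\equiv0\bmod s\}$.
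\end{lemma}
\begin{IEEEproof}
Apply \eqref{eq punc} to the set $E$ of the $m-s$ nodes that are neither $u$ nor helpers. For a helper $v$, the operator $A_v^tB_v^E$ involves no shift in direction $u$. Its term in \eqref{eq punc} is thus known on $Z_{u,s}$. We obtain $g^{ut}(B_u^Ec_u)(z+te_u)$ for all $z\in Z_{u,s}$ and $0\le t<s$. This determines $B_u^Ec_u$, and hence $c_u$. For $s=1$, it shows that any $|X|-m$ nodes determine the codeword. The dimension is at least $(|X|-m)\ell$, so the code is MDS.
\end{IEEEproof}

Let $\Theta$ be the permutation of the coordinates of $V$ induced by rotating the directions $0,\dots,K-1$ and fixing the others, so that $\Theta\Pi_v\Theta^{-1}=\Pi_{v+1}$ for $v<K-1$. For $v,\delta\ge0$ with $v+\delta<K$,
\begin{equation}\label{eq shift}
A_{v+\delta}\,\Theta^\delta=g^\delta\,\Theta^\delta A_v .
\end{equation}

\begin{construction}\label{con exp}
Let $P_I=[K,K+r_I)$, $P_F=[K,K+r_F)$ and $Q=P_I\setminus P_F$. Let $a,b,\nu$ be as in \eqref{eq rho}.
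\begin{itemize}
\item The initial code is $\cC_I=\cB([0,k_I)\cup P_I,r_I)$.
\item Write $u\in[0,k_F)$ as $u=\delta+v$ with $k_I\mid\delta$ and $v\in[0,k_I)$, and put $T_u=\Theta^\delta B_v^Q$. For $u\in P_F$, put $T_u=I$. The final code is
\[
\cC_F=\big\{(c_u):\ (T_uc_u)\in\cB([0,k_F)\cup P_F,r_F)\big\}.
\]
\item Each final stripe receives the data nodes of $a$ whole initial stripes, in order, at offsets $0,k_I,\dots,(a-1)k_I$. Each of the $\nu$ remaining initial stripes places its first $b$ data nodes at offset $ak_I$ of a different final stripe. We call all these runs of $k_I$ or $b$ nodes \textit{blocks}. The other $\nu(k_I-b)=(\lambda_F-\nu)b$ data nodes fill the vacant positions arbitrarily.
\end{itemize}
\end{construction}

\begin{theorem}\label{thm exp}
For all $k_I\ne k_F$ and all $r_I,r_F$, Construction \ref{con exp} gives a regular uncoded convertible code with sub-packetization $\sigma^N$ and optimal access cost $\rho^*$. Each of $\cC_I$ and $\cC_F$ has $s$-optimal access for every divisor $s$ of $\sigma$ not exceeding its redundancy. In particular, both are universal MSR codes when $\sigma=\lcm(1,\dots,\max\{r_I,r_F\})$.
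\end{theorem}
\begin{IEEEproof}
\textbf{Repair and the MDS property}: Lemma \ref{lem base} covers $\cC_I$. The $T_u$ are invertible, so $\cC_F$ is MDS. To repair its node $u'$, it suffices to know $T_uc_u$ on $Z_{u',s}$ for each helper $u$. For a parity helper these values are stored symbols. For a data helper $u=\delta+v$, write
\[
T_u=(\Theta^\delta B_v^Q\Theta^{-\delta})\,\Theta^\delta .
\]
The first factor involves only shifts in the directions $Q\cup\{u\}$, and $u'$ is not among them. It therefore suffices to know $\Theta^\delta c_u$ on $Z_{u',s}$. These are $\ell/s$ stored symbols of $c_u$.

\textbf{Conversion}: The parity nodes of a final stripe are determined by the sums $\sum_{u<k_F}A_u^tT_uc_u$ for $0\le t<r_F$. If $r_F>r_I$, read all $M$ data nodes. Otherwise consider an initial codeword $(c_v)$ whose block has length $m$ and offset $\delta$. By \eqref{eq shift}, and by \eqref{eq punc} with $E=Q$, the block contributes
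\[
\sum_{v<m}A_{v+\delta}^t\Theta^\delta B_v^Qc_v
=g^{\delta t}\Theta^\delta\sum_{v<m}A_v^tB_v^Qc_v
=-g^{\delta t}\Theta^\delta\sum_{v\in[m,k_I)\cup P_F}A_v^tB_v^Qc_v
\]
to the $t$th sum, for $0\le t<r_F$. If $m>r_F$, read the $k_I-m+r_F$ initial nodes on the right. They include all data nodes of this stripe outside the block. If $m\le r_F$, read the $k_I$ data nodes. Either way, every contribution of the stripe is known after $k_I-(m-r_F)^+$ reads.

There are $a\lambda_F$ blocks of length $k_I$ and $\nu$ of length $b$. The total is therefore $\rho^*$, which is optimal by Lemma \ref{lem access}.
\end{IEEEproof}

\begin{corollary}\label{cor all}
Consider any merge, or any split with $r_I\le k_F$ or $r_F\ge k_F$. For every convertible code with these parameters, there is a regular uncoded universal MSR convertible code whose bandwidth is no larger.
\end{corollary}
\begin{IEEEproof}
Corollary \ref{cor layout} and part 2) of Lemma \ref{lem share} cover $\max\{r_I,r_F\}\le\min\{k_I,k_F\}$. The remaining splits have $r_F\ge k_F$. There the final parity nodes determine all the data, so $\gamma\ge M=\rho^*$.

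The remaining merges have $r_F\ge k_I$ or $r_F<k_I<r_I$, and in both cases $\rho^*=\lambda_I\min\{k_I,r_F\}$. By the MDS property, the map from the data of one initial stripe to the final parity nodes has rank $\ell\min\{k_I,r_F\}$. It factors through the downloads from that stripe, so again $\gamma\ge\rho^*$. In all these cases, Theorem \ref{thm exp} provides a code of bandwidth at most $\rho^*$.
\end{IEEEproof}

\begin{remark}
The universal MSR codes of both constructions also repair $h$ failures from any $d$ helpers, $k\le d\le n-h$, by the sequential method of \cite{yebarg}. Repair the nodes in turn with $s=d-k+1,\dots,d-k+h$, using the rebuilt nodes as additional helpers. At a given helper, the sets read for different failed nodes are independent under the uniform measure on its coordinates. Their union has density
\[
1-\prod_{i=1}^h\Big(1-\frac1{d-k+i}\Big)=\frac h{d-k+h},
\]
which meets the cut-set bound of \cite{cadambe}.
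\end{remark}

\begin{example}
Consider converting two stripes with $(k_I,r_I)=(6,2)$ into three with $(k_F,r_F)=(4,2)$. Here $a=0$, $b=4$, $\nu=2$ and $N=8$. Take $\sigma=2$ and $q=16$, so that $\ell=256$. The first four data nodes of each initial stripe form a final stripe and are not read. The other four data nodes form the third final stripe. The conversion reads these four nodes and the four old parity nodes, so $\rho=8$, against $12$ for re-encoding. Both before and after conversion, a failed node is rebuilt by reading half of every other node in its stripe.
\end{example}

\section{Conclusion}\label{sec con}

MSR codes can be converted with the optimal access cost of MDS codes in the merge, split and general regimes. They also attain the optimal bandwidth of linear MDS codes in every merge, in every split outside the range $r_F<k_F<r_I$, and for every layout with large cells. Inside that range, optimal-access repair can strictly increase the number of symbols read during conversion. The exact optimum there remains open, as does the question of whether coding at the nodes removes the gap. Our sub-packetization is exponential. This is unavoidable for linear MSR codes of fixed redundancy at least two \cite{ag}, but we have not tried to minimize it.

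\end{document}
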